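\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Beta}{\mathrm B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Nonexistence of smooth wrinkles and steady Rayleigh waves\\ on an incompressible elastic half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no smooth wrinkled equilibria bifurcate from a compressed neo-Hookean half-space at Biot's critical stretch, although the linearized problem there has solutions of every wavelength. Likewise, no incompressible isotropic hyperelastic solid carries smooth Rayleigh waves of permanent form with small strain and speed near the Rayleigh speed. Both results concern the exact equations of plane strain, and neither assumes periodicity or symmetry. The proof tests the equations against a singular solution of the linearized problem. This produces a quadratic form on holomorphic functions, which we show to be positive definite.
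\end{abstract}

\section{Introduction}

We consider plane deformations of a homogeneous, incompressible and hyperelastic half-space with a traction-free surface. Biot \cite{Biot} found in 1963 that a neo-Hookean half-space becomes linearly unstable when it is compressed to about $54\%$ of its length, and that sinusoidal wrinkles of all wavelengths appear at once. In experiments and simulations one sees sharp creases instead, and at a smaller compression \cite{GC,HZS,HM}; see \cite{LR} for a recent account. It has remained open whether Biot's wrinkles correspond to any smooth solutions of the nonlinear equations. We prove that they do not.

The question has been studied mainly through an infinite system of quadratic equations for the Fourier amplitudes of the wrinkle. Ogden and Fu \cite{OF} found that the time-dependent system forms shocks, and that two existing treatments of the static system were flawed. Cao and Hutchinson \cite{CH} kept finitely many modes and obtained highly unstable profiles resembling an incipient crease. See also \cite{FC}. A parallel question is whether linear Rayleigh waves continue to nonlinear waves of permanent form. Parker and Talbot \cite{PT} computed such waves for compressible solids at second order in the amplitude. Their significance was questioned in \cite{HIZ}, and the computed profiles appear to be singular \cite{Pan}. These works are formal or numerical. Amplitude equations have been justified for the initial value problem on bounded intervals of slow time \cite{CW}, but this does not decide whether steady solutions exist.

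Standard bifurcation theory does not apply either. At the critical parameter the complementing condition fails, and the linearized operator has an infinite dimensional kernel; see \cite{NM} for a discussion. Moreover the problem has no length scale, so small solutions need not converge after normalization.

We therefore use an argument which is invariant under dilations. We expand a solution about a point of the surface, and test the equations against a solution of the linearized problem which is singular at that point. If the point is well chosen, the linear terms vanish and a quadratic form remains. Near the critical parameter the solution is approximately described by one holomorphic function, and the Mellin transform diagonalizes the form. The main step is to prove that it is positive definite when the test stress blows up like the power $-5/2$ of the distance. The holomorphic description of the linear modes is classical (see, for instance, \cite{BA}), and so is the use of singular test solutions and power weights in elliptic theory \cite{KMR}. To our knowledge the positivity, and its consequences, are new.

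Section~\ref{sec:prelim} contains the formulation and the theorems. In Section~\ref{sec:reform} we put the two problems in a common form and describe the linearized problem by holomorphic functions. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:ext} records some variants and open questions. An explicit inequality in one real variable is proved in Appendix~\ref{sec:app}.

\section{Preliminaries and the statement of the results}\label{sec:prelim}

\subsection{Lagrangian formulation}

The reference configuration is $H=\{(x,y):y<0\}$, and we write $z=x+iy$. For $2\times2$ matrices, $F:G=\operatorname{tr}(F^TG)$, $|F|^2=F:F$, and $\cof F$ is the cofactor matrix. Given a stored energy $W$, a deformation $\chi\colon\overline H\to\R^2$ and a pressure $p$ are in equilibrium if
\begin{equation}\label{eq:main}
\det\nabla\chi=1,\quad \Div S=0\quad\text{in }H,\qquad Se_2=0\quad\text{on }\partial H,
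\end{equation}
where $S=DW(\nabla\chi)-p\cof\nabla\chi$. We understand the last two equations weakly: $\int_HS:\nabla\phi=0$ for all $\phi\in C^1_c(\overline H,\R^2)$. A solution is \emph{regular} if
\[
\chi\in C^{1,\alpha}_{\rm loc}(\overline H)\quad\text{and}\quad p\in C^{\alpha}_{\rm loc}(\overline H)\cap L^\infty(H)\qquad\text{for some }\alpha\in(\tfrac12,1).
\]
This includes all classical solutions with bounded pressure. We assume that the height of the surface satisfies
\begin{equation}\label{eq:growth}
\chi_2(x,0)=o(|x|^{1/4})\qquad\text{as }|x|\to\infty .
\end{equation}
This holds whenever the surface lies in a horizontal strip, and so for periodic, quasi-periodic and localized profiles.

\subsection{Flat solutions and critical parameters}

For the neo-Hookean energy $W=\frac12|F|^2$, the uniform state $\nabla\chi=\diag(\ell,1/\ell)$, $p=\ell^{-2}$ solves \eqref{eq:main} for every stretch $\ell>0$. The linearized problem has decaying periodic solutions precisely when $\ell$ equals \emph{Biot's stretch} $\lambda=0.543689\ldots$, the real root of $\lambda^3+\lambda^2+\lambda=1$ \cite{Biot}. Throughout we put
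\begin{equation}\label{eq:r}
r=\lambda^2=0.295597\ldots,\qquad\text{so that}\quad 1+r^2=2\lambda .
\end{equation}

In plane strain, the energy of any incompressible isotropic solid has the form $\Phi(|F|^2-2)$. We take the density and the shear modulus as units, so that
\begin{equation}\label{eq:Phi}
\Phi\in C^3(\R),\qquad \Phi(0)=0,\qquad \Phi'(0)=\tfrac12 .
\end{equation}
A motion $\chi(x-ct,y)+cte_1$ has acceleration $c^2\chi_{xx}$. It is therefore a wave of permanent form if and only if $\chi$ solves \eqref{eq:main} with
\begin{equation}\label{eq:Wc}
W(F)=\Phi(|F|^2-2)-\tfrac12c^2|Fe_1|^2 .
\end{equation}
Linear surface waves travel at the \emph{Rayleigh speed} $c_R=\sqrt{1-r^2}=0.9553\ldots$; see \cite{DO}.

\subsection{Statement of the results}

\begin{theorem}[No wrinkles]\label{thm:biot}
Let $W=\frac12|F|^2$. There is $\delta>0$ such that every regular solution of \eqref{eq:main}--\eqref{eq:growth} with
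\[
\sup_H|\nabla\chi-\diag(\lambda,1/\lambda)|\le\delta
\]
has constant $\nabla\chi$ and $p$.
\end{theorem}

\begin{theorem}[No steady Rayleigh waves]\label{thm:rayleigh}
Let $\Phi$ satisfy \eqref{eq:Phi}, and let $W$ be given by \eqref{eq:Wc}. There is $\delta>0$, depending only on $\Phi$, such that every regular solution of \eqref{eq:main}--\eqref{eq:growth} with
\[
|c-c_R|+\sup_H|\nabla\chi-I|\le\delta
\]
has constant $\nabla\chi$ and $p$.
\end{theorem}

The number $\delta$ depends neither on a period nor on the H\"older norms of the solution, and the stretch at infinite depth is not prescribed. Thus no sequence of smooth non-flat equilibria, with any periods and on either side of the threshold, has deformation gradients converging uniformly to Biot's state. The theorems make no assertion about singular solutions or solutions with large strain, such as creases.

\section{Reformulation}\label{sec:reform}

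\subsection{A common form of the two problems}\label{sec:common}

Let
\[
W_0(F)=\tfrac12\big(r^2|Fe_1|^2+|Fe_2|^2\big),\qquad J=\diag(-1,1).
\]
We study \eqref{eq:main} under the hypotheses
\begin{equation}\label{eq:hyp}
\begin{gathered}
W(QF)=W(F)=W(JFJ)\quad\text{for all }Q\in SO(2),\\
\|W-W_0\|_{C^3(\{|F-I|\le3\delta\})}\le\eps,\qquad \sup_H|\nabla\chi-I|\le\delta\le\eps .
\end{gathered}
\end{equation}
Here $\eps$ is small. Below, $C$ and $c_0$ denote positive absolute constants which may change from line to line.

Both problems reduce to \eqref{eq:hyp}. In Theorem~\ref{thm:biot}, replace $\chi$ and $p$ by $\chi(x/\lambda,\lambda y)$ and $rp(x/\lambda,\lambda y)$. This gives \eqref{eq:main} with $W=W_0$ and $\nabla\chi$ close to $I$. In Theorem~\ref{thm:rayleigh}, put
\[
\tau(F)=|F|^2-2\det F=(F_{11}-F_{22})^2+(F_{12}+F_{21})^2,
\]
and replace $\Phi(|F|^2-2)$ by $\Phi(\tau)+\det F$. The stress is unchanged if $p$ is replaced by $p+1-2\Phi'(\tau)$. Now
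\[
W-W_0=\Phi(\tau)-\tfrac12\tau+\tfrac12(c_R^2-c^2)|Fe_1|^2 .
\]
Since $\tau$ vanishes to second order at $I$, the $C^3$ norm in \eqref{eq:hyp} is $O(\delta)$, with a constant depending on $\Phi$.

\subsection{Expansion about a point of the surface}\label{sec:expand}

Let $(\chi,p)$ be a regular solution satisfying \eqref{eq:hyp}, and fix $x_0\in\R$. Write
\[
\nabla\chi(x_0,0)=QU,\qquad Q\in SO(2),\qquad U=\begin{pmatrix}\ell&\kappa\\0&1/\ell\end{pmatrix},\qquad \ell>0 .
\]
Then $|Q^T\nabla\chi-I|\le3\delta$ in $\overline H$. The first component of the boundary condition says that $\partial_\kappa W(U)=0$. By \eqref{eq:hyp}, $W(U)$ is even and strictly convex in $\kappa$, so $\kappa=0$. The second component gives $p_0:=p(x_0,0)=1+O(\eps)$.

We take $U(x-x_0,y)$ as new reference coordinates, again called $(x,y)$, and define $v$, $q$ and $\widetilde W$ by
\[
Q^T\big(\chi-\chi(x_0,0)\big)=(x,y)+v,\qquad p=p_0(1+q),\qquad \widetilde W(F)=W(FU)/p_0 .
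\]
Then $(x,y)+v$ and $1+q$ solve \eqref{eq:main} with energy $\widetilde W$. Moreover $v(0)=0$, $q$ is bounded, and
\begin{equation}\label{eq:size}
|\nabla v|\le C\eps\ \text{ in }H,\qquad |\nabla v|+|q|=O(|z|^\alpha)\ \text{ as }z\to0 .
\end{equation}
The constant matrix $D\widetilde W(I)-I$ annihilates $e_2$, so it drops out of the weak formulation. Taylor's theorem gives
\begin{equation}\label{eq:vq}
\Div v=-\det\nabla v,\qquad
\int_H\big(\Sigma[v,q]-q\cof\nabla v+E\big):\nabla\phi=0\quad\text{for all }\phi\in C^1_c(\overline H,\R^2).
\end{equation}
Here $\Sigma[v,q]=D^2\widetilde W(I)\nabla v-\cof\nabla v-qI$, and $|E|\le C\eps|\nabla v|^2$ because $D^3W_0=0$. The reflection symmetry in \eqref{eq:hyp} implies that
\begin{equation}\label{eq:Sigma}
\Sigma[v,q]=\begin{pmatrix}
A_1v_{1x}+A_2v_{2y}-q & A_4v_{1y}+A_5v_{2x}\\
A_5v_{1y}+A_6v_{2x} & A_2v_{1x}+A_3v_{2y}-q
\end{pmatrix},
\end{equation}
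with $(A_1,\dots,A_6)=(r^2,-1,1,1,1,r^2)+O(\eps)$. We write $\Sigma^0$ for \eqref{eq:Sigma} with the $O(\eps)$ term omitted. Note that
\[
\Div\Sigma^0[v,q]=(r^2\partial_x^2+\partial_y^2)v-\nabla q .
\]

We measure $V=(\nabla v,q)$ in the norm
\[
\|V\|^2=\int_H|V|^2\,|z|^{-5/2}\,dx\,dy,
\]
which is finite by \eqref{eq:size}. We use the same norm for other functions on $H$. Finally, in the original coordinates, let $n(x_0)=Qe_2$ be the unit normal to the deformed surface, and set
\begin{equation}\label{eq:I}
\I(x_0)=\int_\R\frac{n(x_0)\cdot\big(\chi(x,0)-\chi(x_0,0)\big)}{|x-x_0|^{5/2}}\,dx .
\end{equation}
Since $\alpha>\frac12$, this integral converges absolutely and is continuous in $x_0$. In the new coordinates, $\I(x_0)=\ell^{3/2}\int_\R v_2(x,0)|x|^{-5/2}\,dx$.

\subsection{Holomorphic solutions of the linearized problem}\label{sec:holo}

Let $f$ be holomorphic in $H$, and write $f_\mu=f(x+i\mu y)$ for $\mu>0$. Define $V_\mu[f]=(\nabla v,q)$ by
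\begin{equation}\label{eq:Vmu}
\nabla v=\Re\left[\begin{pmatrix}i\mu&-\mu^2\\-1&-i\mu\end{pmatrix}f_\mu\right],\qquad
q=\mu(A_4\mu^2-A_1+A_2+A_5)\Im f_\mu .
\end{equation}
Thus $v=(\psi_y,-\psi_x)$ with $\psi=\Re g(x+i\mu y)$ and $g''=f$. Substitution shows that $\Div\Sigma[v,q]=0$ if
\begin{equation}\label{eq:char}
A_4\mu^4-(A_1-2A_2+A_3-2A_5)\mu^2+A_6=0 .
\end{equation}
Also $\Sigma_{12}=-(A_4\mu^2+A_5)\Re f_\mu$, and $\Sigma_{22}$ is a real multiple of $\Im f_\mu$.

For $\Sigma^0$ the positive roots of \eqref{eq:char} are $1$ and $r$. With these moduli we set
\begin{equation}\label{eq:Vf}
V[f]=(\nabla v_f,q_f):=V_r[f]-\lambda V_1[f],\qquad q_f=-\lambda(1-r^2)\Im f_1 .
\end{equation}
By \eqref{eq:r}, both $\Sigma^0_{12}$ and $\Sigma^0_{22}$ vanish on $\partial H$ for every $f$. These are the linear modes of Biot and Rayleigh. Let $\A$ be the Hilbert space of holomorphic functions on $H$ with $\|f\|<\infty$. Clearly $\|V[f]\|\le C\|f\|$.

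Our test solution comes from
\[
f_*(z)=i\int_0^\infty k^{3/2}e^{-ikz}\,dk=i\,\Gamma(\tfrac52)(iz)^{-5/2}.
\]
With $(\nabla v_*,q_*)=V[f_*]$, we define the quadratic form
\begin{equation}\label{eq:B}
\B(V)=\int_H\big(q_*\det\nabla v+q\cof\nabla v:\nabla v_*\big),\qquad V=(\nabla v,q).
\end{equation}
It is bounded with respect to $\|\cdot\|$, because $|V[f_*]|\le C|z|^{-5/2}$.

\section{Proof of Theorems~\ref{thm:biot} and \ref{thm:rayleigh}}\label{sec:proof}

By Section~\ref{sec:common}, it suffices to prove the following.

\begin{theorem}\label{thm:main}
There is $\eps>0$ such that every regular solution of \eqref{eq:main}--\eqref{eq:growth} satisfying \eqref{eq:hyp} has constant $\nabla\chi$ and $p$.
\end{theorem}

We will show that $\B(V)$ is a multiple of $\I(x_0)$ up to a small error, that $\B(V)$ controls $\|V\|^2$, and that $\I$ has a zero.

\begin{lemma}\label{lem:identity}
For $V$ as in Section~\ref{sec:expand}, there is $\Delta\in\R$ such that
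\[
|\B(V)-\Delta\,\I(x_0)|\le C\eps\|V\|^2 .
\]
\end{lemma}

\begin{proof}
For the moduli of $\widetilde W$, equation \eqref{eq:char} has real roots $\mu_1=1+O(\eps)$ and $\mu_2=r+O(\eps)$. Let
\[
(\nabla\tilde v,\tilde q)=V_{\mu_2}[f_*]-\frac{A_4\mu_2^2+A_5}{A_4\mu_1^2+A_5}V_{\mu_1}[f_*],
\]
with $\tilde v$ homogeneous of degree $-3/2$. This pair differs from $V[f_*]$ by at most $C\eps|z|^{-5/2}$. Its stress $\widetilde\Sigma=\Sigma[\tilde v,\tilde q]$ is divergence free. On $\partial H\setminus\{0\}$ we have $\widetilde\Sigma_{12}=0$, while $\widetilde\Sigma_{22}$ is a multiple of $\Im f_*(x)$ and hence of $|x|^{-5/2}$.

Let $\varrho$ be a cutoff which equals $1$ for $2R^{-1}\le|z|\le R$, is supported in $R^{-1}\le|z|\le2R$, and satisfies $|\nabla\varrho|\le C/|z|$. Take $\phi=\varrho\tilde v$ in \eqref{eq:vq}, and subtract the identity
\[
\int_H\widetilde\Sigma:\nabla(\varrho v)=\int_{\partial H}\varrho\,\widetilde\Sigma_{22}v_2\,dx .
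\]
The symmetry of \eqref{eq:Sigma} and $\Div\tilde v=0$ give
\[
\Sigma[v,q]:\nabla\tilde v-\widetilde\Sigma:\nabla v=\tilde q\Div v=-\tilde q\det\nabla v .
\]
By \eqref{eq:size}, the terms containing $\nabla\varrho$ are $O(R^{1/2-\alpha}+R^{-1/2})$. Letting $R\to\infty$, we obtain
\[
\int_H\big(\tilde q\det\nabla v+q\cof\nabla v:\nabla\tilde v\big)
=\int_{\partial H}\widetilde\Sigma_{22}v_2\,dx+\int_HE:\nabla\tilde v .
\]
The left side is $\B(V)+O(\eps\|V\|^2)$. On the right, the first term is a multiple of $\I(x_0)$ and the second is $O(\eps\|V\|^2)$.
\end{proof}

Next we approximate $V$ by a linear mode. Although the traction problem is not elliptic, the problem with zero shear traction and zero normal displacement is, and this is enough.

\begin{lemma}\label{lem:approx}
Let $V=(\nabla v,q)$, a matrix field $M$ and a function $d$ have finite norms $\|\cdot\|$. Suppose that $\Div v=d$, and that
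\begin{equation}\label{eq:lin}
\int_H\big(\Sigma^0[v,q]+M\big):\nabla\phi=0
\end{equation}
for all $\phi\in C_c^1(\overline H,\R^2)$ with $\phi_2=0$ on $\partial H$. Then there is $f\in\A$ such that
\[
\|V-V[f]\|\le C(\|M\|+\|d\|).
\]
\end{lemma}

\begin{proof}
We first construct a particular solution $(u,\varpi)$ of the same equations with
\begin{equation}\label{eq:particular}
\|(\nabla u,\varpi)\|\le C(\|M\|+\|d\|).
\end{equation}
By density we may suppose, for this purpose, that $M,d\in C_c^\infty(H)$. Extend $M_{11},M_{22},d$ evenly and $M_{12},M_{21}$ oddly in $y$, and solve
\[
(r^2\partial_x^2+\partial_y^2)u-\nabla\varpi=-\Div M,\qquad \Div u=d\qquad\text{in }\R^2
\]
by the Fourier transform. Then $(\nabla u,\varpi)=Tg$, where $g=(M,d)$ and the multiplier of $T$ is homogeneous of degree zero and smooth away from the origin. By parity $u_{1y}=u_{2x}=0$ on $\partial H$, so \eqref{eq:lin} holds. The matrix $\nabla u(0)$ is diagonal and trace free. We may therefore replace $Tg$ by $Tg-Tg(0)$ without changing the equations.

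The operator $T$ is bounded on $L^2$. Away from the origin its kernel is smooth and homogeneous of degree $-2$. Let $g_j$ and $t_j$ be the root mean squares of $g$ and $Tg-Tg(0)$ over the annulus $2^j<|z|<2^{j+1}$. Use $L^2$ boundedness for neighboring annuli, the size of the kernel for smaller ones, and its gradient for larger ones. This gives
\[
t_i\le C\sum_{j\le i}g_j+C\sum_{j>i}2^{i-j}g_j .
\]
Since $\|g\|^2$ is comparable to $\sum_j2^{-j/2}g_j^2$, Young's inequality proves \eqref{eq:particular}.

Subtracting $(u,\varpi)$, we are left with the case $M=0$, $d=0$, and we must show that $V=V[f]$. Now $q$ is harmonic and $v$ is smooth in $H$. Choose a holomorphic $\tilde f$ with $q=(1-r^2)\Im\tilde f$. Then $V-V_1[\tilde f]$ has zero pressure, so its stream function $\psi$ has $(r^2\partial_x^2+\partial_y^2)\psi$ constant. Adding a real constant to $\tilde f$, we make this constant zero. Hence
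\[
V=V_1[\tilde f]+V_r[f]
\]
for some holomorphic $f$. By \eqref{eq:Vmu}, the pointwise linear map $(\tilde f_1,f_r)\mapsto V$ is injective. Thus $f,\tilde f\in\A$.

By \eqref{eq:r} we have $\Sigma^0_{12}=-2\Re(\tilde f_1+\lambda f_r)$. Taking $\phi_2\equiv0$ in \eqref{eq:lin} shows that this tends to zero in $\mathcal D'(\R)$ as $y\to0$. Functions in $\A$ have distributional boundary values, and so $\Re(\tilde f+\lambda f)=0$ on $\partial H$. By Schwarz reflection, $\tilde f+\lambda f$ extends to an entire function which is square integrable against $|z|^{-5/2}$ on $\C$. No monomial has this property, and monomials are orthogonal on circles. Therefore $\tilde f=-\lambda f$.
\end{proof}

\begin{lemma}\label{lem:coercive}
For all $f\in\A$ we have $\B(V[f])\ge c_0\|f\|^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a dense class.} Suppose that
\begin{equation}\label{eq:dense}
f(z)=\int_0^\infty\hat f(k)e^{-ikz}\,dk,\qquad \hat f\in C_c^\infty(0,\infty),\qquad \int_0^\infty\hat f\,dk=0 .
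\end{equation}
For $\xi\in\R$ put
\[
s=-\tfrac14+i\xi,\qquad h(\xi)=\int_0^\infty k^{-s}\hat f(k)\,dk .
\]
The formula $e^{-\zeta}-1=\frac1{2\pi}\int_\R\Gamma(s)\zeta^{-s}\,d\xi$, valid for $\Re\zeta>0$, and Plancherel's theorem on rays give
\begin{equation}\label{eq:norm}
f(z)=\frac1{2\pi}\int_\R\Gamma(s)(iz)^{-s}h\,d\xi,\qquad
\|f\|^2=\frac1{2\pi}\int_\R\omega|h|^2\,d\xi,\qquad
\omega=|\Gamma(s)|^2\frac{\sinh\pi\xi}{\xi}.
\end{equation}
In the variable $\log(iz)$, the space $(iz)^{-1/4}\A$ is the Bergman space of a strip. By the Paley--Wiener theorem, every $f\in\A$ thus has the form \eqref{eq:norm} with $h\in L^2(\omega\,d\xi)$. Since $\omega$ is bounded, the $h$ arising from $\hat f\in C_c^\infty(0,\infty)$ are dense in this space. The condition $\int\hat f=0$ does not affect density, because replacing $\hat f$ by $\hat f(k/R)/R$ preserves its integral and multiplies $|h|$ by $R^{1/4}$, and we may let $R\to0$. It therefore suffices to treat \eqref{eq:dense}.

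\emph{Step 2: the cubic form.} By \eqref{eq:B}, $\B(V[f])$ is the derivative in the direction $f_*$ of
\[
\mathcal T(f)=\int_Hq_f\det\nabla v_f .
\]
From \eqref{eq:Vmu} and \eqref{eq:Vf},
\[
\det\nabla v_f=\tfrac\lambda2(1-r)^2\Re(f_1f_r)+\tfrac\lambda2(1+r)^2\Re(f_1\bar f_r)-r|f_1|^2-r^2|f_r|^2 .
\]
Products of three unconjugated factors integrate to zero. Hence
\[
\mathcal T(f)=-\lambda(1-r^2)\Im\int_H\Big(\lambda r\,f_1f_r\bar f_1+\tfrac\lambda4(1+r)^2f_1^2\bar f_r-r\,f_1^2\bar f_1-r^2f_1f_r\bar f_r\Big).
\]
Each term is evaluated by
\[
\int_Hf_\mu f_\nu\bar f_\sigma=2\pi\iint\frac{\hat f(m)\hat f(n)\overline{\hat f(m+n)}}{\mu m+\nu n+\sigma(m+n)}\,dm\,dn,
\]
where double integrals are over $(0,\infty)^2$. Symmetrizing in $m$ and $n$, we find
\begin{equation}\label{eq:T}
\mathcal T(f)=-C_1\Im\iint\gamma\Big(\frac{mn}{(m+n)^2}\Big)\frac{\hat f(m)\hat f(n)\overline{\hat f(m+n)}}{m+n}\,dm\,dn,
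\end{equation}
where $C_1=\frac\pi4\lambda(1-r^2)$ and
\begin{equation}\label{eq:gamma}
\gamma(w)=2\lambda(1-\lambda)^2+\frac{4\lambda r(3+r)}{2(1+r)+(1-r)^2w}-\frac{4r^2(1+3r)}{2r(1+r)+(1-r)^2w}.
\end{equation}
Put $a=\gamma(0)$.

\emph{Step 3: diagonalization.} Differentiate \eqref{eq:T} in the direction $f_*(z-i\sigma)$, whose transform is $ik^{3/2}e^{-\sigma k}$, and let $\sigma\downarrow0$. Dominated convergence applies on both sides, since $f(0)=0$ and $\hat f$ has compact support. We obtain
\begin{equation}\label{eq:JK}
\B(V[f])=C_1\iint\Big(\mathcal K(m,n)\hat f(m)\overline{\hat f(n)}+\mathcal J(m,n)\Re\big(\hat f(m)\hat f(n)\big)\Big)\,dm\,dn .
\end{equation}
The kernels are symmetric and homogeneous of degree $\frac12$, with
\begin{align*}
\mathcal K(1,t)&=a(1+t^{1/2})-(1-t)^{3/2}\gamma\big(t(1-t)\big), &&0<t\le1,\\
\mathcal J(1,t)&=(1+t)^{1/2}\gamma\big(t/(1+t)^2\big)-a(1+t^{1/2}), &&t>0 .
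\end{align*}
The terms $\pm a(m^{1/2}+n^{1/2})$ do not contribute to \eqref{eq:JK}, because $\int\hat f=0$. We have inserted them so that both kernels are $O(t^{1/2})$ as $t\to0$.

After division by $(mn)^{1/4}$, the kernels are even and integrable functions of $\log(m/n)$. Their Fourier transforms are the real and even functions
\begin{equation}\label{eq:symbols}
K(\xi)=2\Re\int_0^1\mathcal K(1,t)t^{s-1}\,dt,\qquad L(\xi)=\int_0^\infty\mathcal J(1,t)t^{s-1}\,dt .
\end{equation}
By Plancherel's theorem,
\[
\B(V[f])=\frac{C_1}{2\pi}\int_\R\Big(K|h|^2+L\Re\big(h(\xi)h(-\xi)\big)\Big)\,d\xi
\ge\frac{C_1}{2\pi}\int_\R(K-|L|)|h|^2\,d\xi .
\]
In Appendix~\ref{sec:app} we prove that
\begin{equation}\label{eq:key}
K(\xi)-|L(\xi)|\ge c_0\,\omega(\xi)\qquad\text{for all }\xi\in\R .
\end{equation}
Together with \eqref{eq:norm}, this gives the lemma.
\end{proof}

It remains to choose the point $x_0$. For a periodic surface this is immediate, since $\I\le0$ at a highest point and $\I\ge0$ at a lowest point. In general we use a barrier.

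\begin{lemma}\label{lem:zero}
If \eqref{eq:growth} holds and $\eps$ is small, then $\I$ has a zero.
\end{lemma}

\begin{proof}
Put $t=\chi_1(x,0)$, so that $dt/dx=1+O(\eps)$. The surface is the graph of a $C^1$ function $Y(t)=o(|t|^{1/4})$. If $t_0$ corresponds to $x_0$, then
\begin{equation}\label{eq:Igraph}
\I(x_0)=\int_\R\frac{Y(t)-Y(t_0)-Y'(t_0)(t-t_0)}{|t-t_0|^{5/2}}\,\theta(t,t_0)\,dt,\qquad \theta=1+O(\eps).
\end{equation}
Suppose that $\I>0$ everywhere. For $\sigma>0$, the function $Y(t)-\sigma|t|^{1/4}$ attains its maximum at some $t_0$. If $t_0\ne0$, the numerator in \eqref{eq:Igraph} is at most the corresponding expression for $\sigma|t|^{1/4}$. Analytic continuation of Euler's beta integral gives
\[
\int_\R\frac{|t|^{1/4}-1-\frac14(t-1)}{|t-1|^{5/2}}\,dt
=2\Beta(\tfrac54,-\tfrac32)+\Beta(\tfrac54,\tfrac54)=(1-\sqrt2)\,\Beta(\tfrac54,\tfrac54)<0,
\]
and this integral converges absolutely. By scaling, $\I(x_0)\le\sigma|t_0|^{-5/4}(-c_0+C\eps)<0$, a contradiction.

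So $t_0=0$ for every $\sigma>0$, and hence $Y\le Y(0)$. But then \eqref{eq:Igraph} is nonpositive at $t_0=0$, again a contradiction. The same argument applied to $-Y$ shows that $\I$ is not everywhere negative. Since $\I$ is continuous, it has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x_0$ with $\I(x_0)=0$, and let $V=(\nabla v,q)$ be as in Section~\ref{sec:expand}. By \eqref{eq:vq}, Lemma~\ref{lem:approx} applies with
\[
M=\Sigma[v,q]-\Sigma^0[v,q]-q\cof\nabla v+E,\qquad d=-\det\nabla v .
\]
By \eqref{eq:size} we have $|M|+|d|\le C\eps|V|$. Hence $\|V-V[f]\|\le C\eps\|V\|$ for some $f\in\A$. For small $\eps$ this implies $\|V\|\le C\|f\|$. Lemma~\ref{lem:coercive} and the boundedness of $\B$ now give
\[
\B(V)\ge(c_0-C\eps)\|V\|^2 .
\]
On the other hand, $\B(V)\le C\eps\|V\|^2$ by Lemma~\ref{lem:identity}. Since $\|V\|$ is finite, $V=0$ once $\eps$ is small enough. This proves Theorem~\ref{thm:main}, and with it Theorems~\ref{thm:biot} and \ref{thm:rayleigh}.
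\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{Other rubber-like materials.}
In plane strain the Mooney--Rivlin energy is neo-Hookean up to constants, so Theorem~\ref{thm:biot} applies to it. By Theorem~\ref{thm:main}, the conclusion also holds for every isotropic energy which is $C^3$ close to the neo-Hookean one near Biot's state. An example is Gent's energy with a large extensibility parameter.

\paragraph{Waves on a pre-stretched half-space.}
Consider waves of speed $c$ on a neo-Hookean half-space with pre-stretch $\ell\ge\lambda$. Rescaling as in Section~\ref{sec:common} gives the energy $\frac12\big((1-c^2)\ell^4|Fe_1|^2+|Fe_2|^2\big)$. Theorem~\ref{thm:main} therefore excludes small regular waves of permanent form along the whole curve $(1-c^2)\ell^4=r^2$ of linear surface waves, which joins Biot's problem to Rayleigh's.

\paragraph{Singular solutions and compressible solids.}
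We do not know whether solutions which are not regular exist near the flat state. The computations in \cite{PT,Pan} suggest that any steady waves are singular. For compressible solids the analogue of \eqref{eq:gamma} depends on the third-order elastic constants, and we make no claim about the sign of the resulting form.

\appendix
\section{Proof of \eqref{eq:key}}\label{sec:app}

By evenness we take $\xi\ge0$. Write \eqref{eq:gamma} as $\gamma(w)=a+w\varphi(w)$, where
\[
\varphi(w)=\frac{c_1}{1+b_1w}-\frac{c_2}{1+b_2w}=\sum_{j\ge0}(-1)^j\varphi_jw^j,\qquad \varphi_j=c_1b_1^j-c_2b_2^j,
\]
and
\[
b_2=\frac{(1-r)^2}{2(1+r)},\qquad b_1=\frac{b_2}r,\qquad
c_1=\frac{2b_2(1+3r)}{1+r},\qquad c_2=\frac{2b_2\lambda r(3+r)}{1+r}.
\]
To five decimal places,
\begin{gather*}
a=0.18306,\quad b_1=0.64780,\quad b_2=0.19149,\quad c_1=0.55773,\quad c_2=0.15656,\\
\varphi_0=0.40117,\quad \varphi_1=0.33132 .
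\end{gather*}
The $\varphi_j$ are positive and decreasing, since $c_1(1-b_1)>c_2(1-b_2)$ and $b_1>b_2$.

\paragraph{Formulas for $K$ and $L$.}
Put $G=|\Gamma(s)|^2/(2\sqrt\pi)$. Since $s+\bar s=-\frac12$, the reflection formula gives
\[
\Beta(s,\bar s)=-G,\qquad \Beta(s+1,\bar s+1)=(\tfrac14+4\xi^2)G,\qquad \Beta(s,\tfrac52)=-\beta e^{i\phi},
\]
where
\[
\beta=\frac{3G\sqrt{\cosh2\pi\xi}}{2\sqrt2\,|\frac54+i\xi|},\qquad
\phi=\arg\frac{1+i\tanh\pi\xi}{\frac54+i\xi}.
\]
Next,
\[
\int_0^1\big(1+t^{1/2}-(1-t)^{3/2}\big)t^{s-1}\,dt=\frac1s-\frac1{\bar s}-\Beta(s,\tfrac52),
\]
and $1/s-1/\bar s$ is imaginary. Integrating the series for $\varphi$ in \eqref{eq:symbols} term by term, we get $K=2\beta\mathcal P$, where
\begin{equation}\label{eq:P}
\mathcal P=\Re\Big[e^{i\phi}\Big(a+\sum_{j\ge0}(-1)^j\varphi_j\rho_0\cdots\rho_j\Big)\Big],\qquad
\rho_j=\frac{(j+\frac52)(j-\frac14+i\xi)}{(2j+\frac94+i\xi)(2j+\frac{13}4+i\xi)}.
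\end{equation}
Similarly, $\int_0^\infty\big((1+t)^{1/2}-1-t^{1/2}\big)t^{s-1}\,dt=\Beta(s,\bar s)$. Hence $|L|=2\beta\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=\frac{\sqrt2\,|\frac54+i\xi|}{3\sqrt{\cosh2\pi\xi}}\,\big|a-(\tfrac14+4\xi^2)\vartheta\big|,\qquad
\vartheta=\frac{\int_0^1t^s(1-t)^{\bar s}\varphi(t(1-t))\,dt}{\Beta(s+1,\bar s+1)} .
\end{equation}
The ratio $\beta/\omega$ is continuous and positive, with a positive limit at infinity. So \eqref{eq:key} follows once we show that
\begin{equation}\label{eq:goal}
\mathcal P\ge0.082,\ \ \Theta\le0.08\quad\text{for }\xi\le2;\qquad\quad
\mathcal P\ge0.044,\ \ \Theta\le0.04\quad\text{for }\xi\ge2 .
\end{equation}

\paragraph{The lower bound for $\mathcal P$.}
Let $X_1=e^{-2\pi\xi}$ and $X_2=4\xi/5$. Then $\frac\pi4-\phi=\arctan X_1+\arctan X_2$ and $X_1X_2<\frac1{20}$, so $|\phi|\le\frac\pi4$. For $\xi\le2$ we have $\frac13\le X_1+X_2\le2$. Hence $\tan(\frac\pi4-\phi)\in[\frac13,3]$, that is, $|\tan\phi|\le\frac12$. Thus
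\begin{equation}\label{eq:cos}
\cos\phi\ge0.707\ \text{ for all }\xi,\qquad \cos\phi\ge0.894\ \text{ for }\xi\le2 .
\end{equation}

Put $\eta=4\xi$ and $T=\tanh\pi\xi$. Multiplying out, we find
\[
\frac{\Re(e^{i\phi}\rho_0)}{\cos\phi}=\frac{10N}{(5+T\eta)(81+\eta^2)(169+\eta^2)},\qquad
N=-585+254\eta^2-\eta^4+T\eta(28\eta^2-812).
\]
This ratio is at least $-\frac17$. Indeed, the denominator plus $70N$ equals
\[
\big(19030\eta^2-43151T\eta+27495\big)+\eta^3\big(T(\eta^2+2210)-65\eta\big).
\]
The first bracket is positive since $43151^2<4\cdot19030\cdot27495$. The second is nonnegative since $T\ge0.45\eta$ for $\eta\le2$, while $T\ge0.9$ and $\eta^2+2210\ge94\eta$ for $\eta\ge2$.

For $1\le\xi\le8$ the ratio is even nonnegative. There $T\ge0.99$, and so
\[
N/\eta^2\ge254+27.7\eta-\eta^2-812/\eta-585/\eta^2 .
\]
The right side is concave, and positive at $\eta=4$ and $\eta=32$. Since $a-\varphi_0/7>0.125$, we conclude that
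\begin{equation}\label{eq:lead}
\Re\big[e^{i\phi}(a+\varphi_0\rho_0)\big]\ge
\begin{cases}0.125\cos\phi&\text{for all }\xi,\\ 0.183\cos\phi&\text{for }1\le\xi\le8 .\end{cases}
\end{equation}

For the remaining terms of \eqref{eq:P} we use $|m+i\xi||n+i\xi|\ge mn+\xi^2$ and the arithmetic--geometric mean inequality. These give
\[
|\rho_j|\le\frac{j+\frac52}{2\sqrt{3j^2+\frac{23}2j+\frac{29}4}}\le0.38\quad(j\ge1),\qquad
|\rho_0\rho_1|\le R:=\frac{140(5+\eta^2)}{(117+\eta^2)(357+\eta^2)} .
\]
The terms with $j\ge1$ therefore contribute at most $c_1b_1R/(1-0.38b_1)\le0.48R$. In the variable $u=5+\eta^2$ we have $R=140/(u+464+39424/u)$, which increases up to $u=\sqrt{39424}$ and then decreases. So $0.48R$ is at most $0.079$ for all $\xi$, at most $0.029$ for $\xi\le1$, and at most $0.044$ for $\xi\ge8$. With \eqref{eq:cos} and \eqref{eq:lead} we obtain
\begin{align*}
\mathcal P&\ge0.125\cdot0.894-0.029>0.082&&\text{for }0\le\xi\le1,\\
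\mathcal P&\ge0.183\cdot0.894-0.079>0.082&&\text{for }1\le\xi\le2,\\
\mathcal P&\ge0.183\cdot0.707-0.079>0.044&&\text{for }2\le\xi\le8,\\
\mathcal P&\ge0.125\cdot0.707-0.044>0.044&&\text{for }\xi\ge8 .
\end{align*}

\paragraph{The upper bound for $\Theta$ when $\xi\le2$.}
Termwise integration gives
\[
\vartheta=\sum_{j\ge0}(-1)^j\varphi_j\prod_{l=0}^{j-1}\frac{(l+\frac34)^2+\xi^2}{(2l+\frac32)(2l+\frac52)} .
\]
The series alternates, and its terms decrease in modulus from $j=1$ on. Hence
\[
\varphi_0-\tfrac4{15}\varphi_1(\tfrac9{16}+\xi^2)\le\vartheta\le\varphi_0 .
\]
In particular $\vartheta\ge0.26$ for $\xi\le1$, and $\vartheta\ge-0.003$ for $\xi\le2$. With $Z=\xi^2$, it follows that
\[
\big|a-(\tfrac14+4Z)\vartheta\big|\le\max\{0.12,\ 1.61Z-0.08\}.
\]
The first alternative gives $\Theta\le0.071$, because $\cosh2\pi\xi\ge1+(4\xi/5)^2$. For the second, $\Theta\le0.08$ follows from
\begin{align*}
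\frac{2(\frac{25}{16}+Z)(1.61Z-0.08)^2}{9(0.08)^2}&\le1-13Z+132Z^2+91Z^3\\
&\le1+19Z+64Z^2+85Z^3+60Z^4+26Z^5\le\cosh2\pi\xi .
\end{align*}
The first inequality holds coefficient by coefficient, and the last is Taylor's series. The middle one says that $32-68Z-6Z^2+60Z^3+26Z^4\ge0$. By the tangent line bound $60Z^3\ge64.8Z-25.92$, it suffices that $6.08-3.2Z-6Z^2+26Z^4\ge0$. This is clear for $Z\ge1$, and for $Z\le1$ it follows from $26Z^4-6Z^2\ge-0.35$.

\paragraph{The upper bound for $\Theta$ when $\xi\ge2$.}
Given $b>0$, choose $\nu>0$ with $\nu+1/\nu=2+b$. For $u=t/(1-t)$ and $w=t(1-t)$,
\[
\frac{(1+u)^{-3/2}}{1+bw}=\frac{1}{(1+\nu)(1+u)^{1/2}}\Big(\frac{\nu}{1+\nu u}+\frac1{1+u/\nu}\Big).
\]
Apply Feynman's formula $m^{-1/2}n^{-1}=\frac12\int_0^1\sigma^{-1/2}\big(\sigma m+(1-\sigma)n\big)^{-3/2}d\sigma$ to each term. The right side then takes the form $\int(1+\ell u)^{-3/2}\,d\mu(\ell)$, where $\mu$ is a positive measure with compact support in $(0,\infty)$. Since $t^s(1-t)^{\bar s}\,dt=u^s(1+u)^{-3/2}\,du$, we get
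\[
\frac1{\Beta(s+1,\bar s+1)}\int_0^1\frac{t^s(1-t)^{\bar s}}{1+bw}\,dt=\int\ell^{-3/4-i\xi}\,d\mu(\ell).
\]
The right side is largest in modulus at $\xi=0$, where the left side is at most $1$. Therefore $|\vartheta|\le c_1+c_2\le0.715$, and \eqref{eq:Theta} gives
\[
\Theta\le\tfrac23e^{-\pi\xi}\,|\tfrac54+i\xi|\,(0.37+2.86\xi^2).
\]
This bound decreases for $\xi\ge2$ and is less than $0.035$ at $\xi=2$. The proof of \eqref{eq:goal}, and hence of \eqref{eq:key}, is complete.

\end{document}
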